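\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title[Discrete $q$-Freud II polynomials of every order]{Asymptotics of discrete $q$-Freud II orthogonal polynomials of every order on shifted $q$-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find explicit large degree asymptotics for the polynomials orthogonal with respect to $1/(-x^{2m};q^{2m})_\infty$ on the lattice $\pm cq^{\Z}$, for all $m\ge2$ and $c>0$. Joshi and Lasic Latimer treated $m=2$, $c=1$, and left the general case open. For $m>2$ our formula applies to a general class of weights, and we show that for integers $m\ge3$ the recurrence coefficients have no limiting exponential growth rate. For $m=2$ we also find all positive solutions of the associated $q$-Painlev\'e equation, together with their asymptotics.
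\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A basic question about orthogonal polynomials is how the decay of the weight governs their behaviour at large degree. When the measure is discrete, the decay competes with the spacing of the support, because two zeros are always separated by a point of the support. On a geometric lattice this constraint is severe.

In this paper we study this competition for the $q$-Freud II weights on a two-sided geometric lattice. The quartic weight turns out to be a threshold case, and weights of higher order behave quite differently. We describe both regimes and apply the results to a $q$-Painlev\'e equation.

\subsection{Notation}
We fix $0<q<1$ and $c=q^s$ with $s\in\mathbb R$, and put $p=q^2$. We write $(x;q)_r=\prod_{j=0}^{r-1}(1-xq^j)$, with several arguments denoting a product, and
\[
\int_{-\infty}^\infty f(x)\,d_qx=\sum_{j\in\Z}\bigl(f(q^j)+f(-q^j)\bigr)q^j,
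\qquad \Theta(u)=\sum_{j\in\Z}p^{(j+u)^2}.
\]
The function $\Theta$ is even and has period $1$. The positive lattice points are $x_j=cq^{-j}$, $j\in\Z$. To a degree $n$ we always attach
\[
k=\lfloor n/2\rfloor,\qquad \beta=n-2k+\tfrac12\in\{\tfrac12,\tfrac32\}.
\]
We write $u_+=\max(u,0)$, and $f\asymp g$ if $f/g$ lies between two positive constants. Constants, denoted by $C$ or implied, may depend on $q$, $c$ and the weight. They never depend on the degree or on a summation index.

\subsection{Background}
For an even weight $w$, positive on the lattice, let $P_n$ be the monic polynomials with
\begin{equation}\label{orth}
\int_{-\infty}^\infty P_n(cx)P_{n'}(cx)w(cx)\,d_qx=\gamma_n\delta_{n,n'}.
\end{equation}
They satisfy $xP_n=P_{n+1}+\alpha_nP_{n-1}$ with $\alpha_n=\gamma_n/\gamma_{n-1}$. The $q$-Freud II weights are
\[
u_m(x)=\frac1{(-|x|^{2m};q^{2m})_\infty}.
\]
The case $m=1$ gives the explicitly known discrete $q$-Hermite II polynomials \cite[\S14.29]{KLS}. Ismail and Mansour \cite{IM} studied these weights with Lebesgue measure, and obtained asymptotics under a regularity assumption. Ismail and Li \cite{IL} derived asymptotics near the largest zero from assumed behaviour of the recurrence coefficients.

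For $w=u_2$ and every $c$, the recurrence coefficients solve
\begin{equation}\label{qP}
\alpha_{n}(\alpha_{n+1}+q^{n-1}\alpha_{n}+q^{-2}\alpha_{n-1}-q^{2n-3}\alpha_{n+1}\alpha_{n}\alpha_{n-1})=(q^{-n}-1)q^{1-n}
\end{equation}
for $n\ge1$, with $\alpha_0=0$. This is \cite[Theorem 8.2]{JL}, which extends a result of \cite{IM}.

The closest work to ours is that of Joshi and Lasic Latimer \cite{JL}, who analysed the case $m=2$, $c=1$ through a Riemann--Hilbert problem. Their Theorem 1.5 approximates $P_n(z)$ by a near-field function for $|z|\le q^{-n/4}$ and by a far-field function for $|z|>q^{-n/4}$, with error $O(q^{n/4})$. They also showed that $c=q^{1/2}$ gives the same polynomials, and that \eqref{qP} has infinitely many positive solutions. In \cite[Section 9]{JL} they raised three problems:
\begin{enumerate}
\item to treat $m>2$;
\item to treat general $c$;
\item to find all positive solutions of \eqref{qP} and their asymptotics, for which numerical evidence suggested that $q^n\alpha_n$ oscillates.
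\end{enumerate}
We solve all three. On the bounded lattice $\pm q^j$, $j\ge0$, asymptotics for general weights are given in \cite{JLb}, and the corresponding $q$-Painlev\'e equation has a single positive solution \cite{LL}.

We do not use a Riemann--Hilbert problem. For $m>2$ we combine Heine's formula with an injection argument in the style of Peierls \cite{Pe}. The underlying effect is the saturation familiar from \cite{BKMM}. For $m=2$ we rescale the moment matrix to a nearly Toeplitz matrix, as in the classical link between the Stieltjes--Wigert and Rogers--Szeg\H o polynomials. We then use a tridiagonal matrix intertwined with it. A commutation relation of this kind appears in \cite{SS}.

\subsection{Defining the limiting quantities}
For $m>2$ we need only the following properties of the weight.

\begin{definition}\label{steep}
Let $m>2$ and $a>0$ be real. An even weight $w$, positive on the lattice, is \emph{steep of type $(m,a)$} if $w(x_j)=1+O(x_j^{2a})$ as $j\to-\infty$, and
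\[
\frac{w(qx_i)}{x_i^{2m}w(x_i)}\le C\,\frac{w(qx_j)}{x_j^{2m}w(x_j)}\qquad\text{for all }0\le i\le j.
\]
For such a weight and $N>0$ we put
\[
\Phi(N)=\sum_{b\in\Z}x_b^N\,\Omega_b,\qquad \Omega_b=\prod_{j\le b}w(x_j).
\]
\end{definition}

Since $u_m(qx)=(1+|x|^{2m})u_m(x)$, the weight $u_m$ is steep of type $(m,m)$. The Freud weight $\exp(-|x|^{2a})$ is steep of type $(m,a)$ for every $m>2$.

\begin{definition}
For $0\le r\le k$ put
\[
\pi_{n,r}=(-1)^rp^{\binom r2}\frac{(p^{k-r+1},p^{k+\beta-r};p)_r}{(p,p^{2k+\beta-r};p)_r},\qquad
\gamma_n^0=\frac{2q^{\binom n2}(p;p)_k^2}{(1-p^{2k+\beta})(p^{k+\beta};p)_k^2}.
\]
\end{definition}

The next quantities are used for $m=2$.

\begin{definition}\label{RA}
Let $\nu=\nu_n=\operatorname{dist}(s+\frac n2+\frac14,\Z)$ and $\lambda=p^\nu$. Define $D_r$, $R_r$ and $A_l$ by
\begin{gather}
D(z)=\sum_{r\ge0}D_rz^r=(\lambda z,pz/\lambda;p)_\infty,\qquad \sum_{r\ge0}R_rz^r=\frac1{D(z)},\nonumber\\
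(1-p^{l+1})(1-p^{l+\beta})A_{l+1}=(\lambda+\lambda^{-1})A_l-A_{l-1},\qquad A_{-1}=0,\ A_0=1.\label{Arec}
\end{gather}
Put $\varepsilon_n=q^{2n\min(\nu,1/2-\nu)}$ if $0<\nu<\frac12$, and $\varepsilon_n=1/n$ otherwise.
\end{definition}

We have $\nu_{n+1}=\frac12-\nu_n$, so $R_r$ and $A_l$ depend on $n$ only through its parity. Clearly $R_r>0$, and induction gives $A_{l+1}\ge A_l>0$. Up to normalisation, they are values of continuous $q$-Hermite and Al-Salam--Chihara polynomials in base $p$.

\subsection{Main results}
The first two theorems give every coefficient of $P_n$, with a relative error that is uniform in its index $r$. We begin with the weights of higher order.

\begin{theorem}\label{T1}
Let $w$ be steep of type $(m,a)$ and let $\kappa=(1-\sqrt{2/m})\min(a,\sqrt{2m})$. As $n\to\infty$,
\begin{align}
P_n(z)&=\sum_{r=0}^k\pi_{n,r}\frac{\Phi\bigl(\binom n2+2r\bigr)}{\Phi\bigl(\binom n2\bigr)}\bigl(1+O(q^{\kappa n})\bigr)z^{n-2r},\label{P1}\\
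\gamma_n&=\frac{\gamma_n^0}{c}\,\frac{\Phi\bigl(\binom{n+2}2\bigr)}{\Phi\bigl(\binom n2\bigr)}\bigl(1+O(q^{\kappa n})\bigr).\label{g1}
\end{align}
For $w=u_m$ we have $\kappa=\sqrt{2m}-2$, and $O$ cannot be replaced by $o$ in \eqref{g1}.
\end{theorem}

The second theorem covers the quartic weight on every lattice.

\begin{theorem}\label{T2}
Let $w=u_2$. As $n\to\infty$,
\begin{align}
P_n(z)&=\sum_{r=0}^k(-1)^rq^{r(r-n+1/2)}\frac{R_rA_{k-r}}{\lambda^rA_k}\bigl(1+O(\varepsilon_n)\bigr)z^{n-2r},\label{P2}\\
\gamma_n&=\frac{2q^{3/8}(p;p)_\infty^2(p^2;p^2)_\infty}{c\,\Theta(s-\frac12)}\,q^{2(\nu-\frac12)^2-\binom n2}\bigl(1+E_n+O(\varepsilon_nE_n)\bigr),\label{g2}
\end{align}
where
\[
E_n=\begin{cases}
1/k,&\nu=0,\\[1mm]
\dfrac{(\lambda^2;p)_\infty^2\,(-p^\beta\lambda^{-2};p^2)_\infty}{(p\lambda^{-2};p)_\infty^2\,(-p^\beta\lambda^2;p^2)_\infty}\,\dfrac{\lambda^{2k+2}}{1-\lambda^2},&0<\nu<\frac12,\\[4mm]
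\dfrac{p+p^\beta}{1-p}\,k^2p^k,&\nu=\frac12.
\end{cases}
\]
\end{theorem}

\begin{remark}
Fix $\eta\in(0,1)$. By Lemma \ref{values}, the error factors in \eqref{P1} and \eqref{P2} may be taken outside the sums, uniformly for all $z\in\mathbb C$ at distance at least $\eta|z|$ from the zeros of $P_n$.

For $m=2$, $c=1$ we have $\nu=\frac14$. Thus the single formula \eqref{P2}, with error $O(q^{n/2})$, replaces the two formulas of \cite[Theorem 1.5]{JL}, with error $O(q^{n/4})$. Its normalised limits for fixed $z$ and for fixed $t=q^{n/2}z$ are the near-field and far-field functions
\[
\sum_{l\ge0}(-1)^lq^{l(l+\beta-1)}A_lz^{2l+\beta-1/2},\qquad \sum_{r\ge0}(-1)^rq^{r^2+r/2}R_rt^{-2r}.
\]
By \eqref{g2}, the constant $A$ of \cite[Theorem 1.6]{JL} equals $(q^2;q^2)_\infty^2/(-q^4;q^4)_\infty^2$.
\end{remark}

The third theorem shows that the law $\alpha_n\sim q^{1-n}$ of \cite{JL} has no analogue at higher order.

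\begin{theorem}\label{T3}
Let $w=u_m$ with $m>2$, and put $\Lambda(u)=\min\bigl(1,(\frac32-|u|)_+\bigr)$. Then $\alpha_n\asymp q^{-n\chi(n)}$, where
\[
\chi(n)=\sqrt{2/m}-1+\sum_{j\in\Z}\Lambda\bigl(n-\sqrt{2m}\,(j-s+\tfrac12)\bigr).
\]
In particular, for every integer $m\ge3$,
\[
\liminf_{n\to\infty}\alpha_n^{1/n}=q^{1-\sqrt{2/m}-(3-\sqrt{2m})_+}<q^{-\sqrt{2/m}}=\limsup_{n\to\infty}\alpha_n^{1/n}.
\]
For every $m>2$ and $1\le r\le k$, the $r$th largest zero of $P_n$ is $\asymp q^{r-n/\sqrt{2m}}$.
\end{theorem}

Hence a proportion $1-\sqrt{2/m}$ of the zeros tends to the origin, and for integers $m\ge4$ a subsequence of $\alpha_n$ tends to zero. The last theorem concerns the $q$-Painlev\'e equation.

\begin{theorem}\label{T4}
Let $\alpha_*=(q;q^4)_\infty/(q^3;q^4)_\infty$. Equation \eqref{qP}, with $\alpha_0=0$ and $\alpha_1$ given, has a solution that is positive for all $n\ge1$ if and only if
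\begin{equation}\label{interval}
\frac{\Theta(\frac12)}{\Theta(0)}\le\frac{\alpha_1}{\alpha_*}\le\frac{\Theta(0)}{\Theta(\frac12)}.
\end{equation}
In that case $\alpha_1/\alpha_*=\Theta(s+\frac14)/\Theta(s-\frac14)$ for exactly one $s\in[-\frac14,\frac14]$. The solution consists of the recurrence coefficients of $u_2$ for $c=q^s$, and
\begin{equation}\label{conn}
\alpha_n=q^{1-n-2(-1)^ns}\bigl(1+O(\varepsilon_n)\bigr).
\end{equation}
In particular, $q^n\alpha_n$ converges if and only if $\alpha_1=\alpha_*$.
\end{theorem}

\subsection{Outline}
Section \ref{S2} reduces the problem to the half line, and Section \ref{S3} estimates Heine's sums for steep weights. For the quartic weight, we transform the moment matrix in Section \ref{S4} and solve the resulting linear system in Section \ref{S5}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S6}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S7}. Appendix \ref{App} passes from coefficients to values and zeros.

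\section{Reduction to the half line}\label{S2}
We fix the parity of $n$, and hence $\beta$. Put $y_j=x_j^2=p^{s-j}$ and $w_j=w(x_j)$. Since $w$ is even,
\begin{equation}\label{half}
P_n(z)=z^{n-2k}Q_k(z^2),\qquad \gamma_n=2c^{-1}\langle Q_k,Q_k\rangle,
\end{equation}
where $Q_k$ is the monic orthogonal polynomial for
\[
\langle f,g\rangle=\sum_{j\in\Z}f(y_j)g(y_j)y_j^\beta w_j.
\]
For a set $S=\{j_1<\dots<j_k\}\subset\Z$ and $0\le r\le k$ let
\[
W(S)=e_r(y_{j_1},\dots,y_{j_k})\prod_{i<i'}(y_{j_{i'}}-y_{j_i})^2\prod_iy_{j_i}^\beta w_{j_i},\qquad Z_{k,r}=\sum_SW(S),
\]
where $e_r$ is the elementary symmetric polynomial. Heine's formulas \cite[\S2.2]{Sz} state that
\begin{equation}\label{heine}
Q_k(y)=\sum_{r=0}^k(-1)^r\frac{Z_{k,r}}{Z_{k,0}}y^{k-r},\qquad \langle Q_k,Q_k\rangle=\frac{Z_{k+1,0}}{Z_{k,0}}.
\end{equation}

Let $Z^0_{k,r}$ be the same sum for the nodes $1,p,p^2,\dots$ and $w=1$. The polynomials of this measure are the little $q$-Jacobi polynomials ${}_2\phi_1(p^{-k},p^{k+\beta};p^\beta;p,py)$. Their coefficients and norms \cite[\S14.12]{KLS} give
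\begin{equation}\label{model}
(-1)^rZ^0_{k,r}/Z^0_{k,0}=\pi_{n,r},\qquad 2Z^0_{k+1,0}/Z^0_{k,0}=\gamma_n^0.
\end{equation}

\section{Heine's sums for steep weights}\label{S3}
In this section $w$ is steep of type $(m,a)$, $\theta=\sqrt{2/m}<1$, and $k$ is large. Put
\[
N=k(k-1+\beta)+r,\qquad\text{so that}\qquad 2N=\tbinom n2+2r,\quad \sqrt N=k+O(1).
\]
Let $\E$ denote expectation for the probabilities $W(S)/Z_{k,r}$. A \emph{hole} of $S$ is an integer $j<j_k$ outside $S$. We write $H(S)$ for the product of $w_j$ over all holes. Inserting this factor makes the sum exactly computable.

\begin{lemma}\label{exact}
For every $b\in\Z$,
\[
Z_{k,r}\,\E\bigl[H\mathbf 1_{\{j_k=b\}}\bigr]=(1-p^N)Z^0_{k,r}\,y_b^N\Omega_b.
\]
Hence $Z_{k,r}\,\E[H]=(1-p^N)Z^0_{k,r}\Phi(2N)$.
\end{lemma}
\begin{proof}
If $j_k=b$, then $H(S)\prod_iw_{j_i}=\Omega_b$. The other factors of $W(S)$ form a homogeneous function of degree $N$ in the nodes. Dividing the nodes by $y_b$ therefore gives $y_b^N\Omega_b$ times the part of $Z^0_{k,r}$ in which the node $1$ occurs. By homogeneity, the complementary part is $p^NZ^0_{k,r}$.
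\end{proof}

It remains to show that the holes usually lie where $w$ is close to $1$. Write $w_j=p^{U_j}$ and $V_j=U_j-U_{j-1}$. Definition \ref{steep} says that
\begin{equation}\label{UV}
U_j=O(p^{a|j|})\quad(j\le0),\qquad V_j-V_i\ge m(j-i)-C\quad(0\le i\le j).
\end{equation}
In particular, the negative parts of $U_j$ and $V_j$ are summable over $\Z$, and
\begin{equation}\label{Ulow}
U_b\ge\tfrac m2b^2-Cb\qquad(b\ge1).
\end{equation}
For $0\le h<b$ and $L=b-h$, summing \eqref{UV} over $1\le i\le h<j\le b$ gives $b(U_b-U_h)-L(U_b-U_0)\ge hL(mb/2-C)$. Therefore
\begin{equation}\label{Udiff}
U_b-U_h\ge L\Bigl(\frac{U_b}b+\frac{mh}2-C\Bigr).
\end{equation}

\begin{lemma}\label{holes}
Uniformly for $0\le r\le k$, we have $\E|H-1|=O(p^{\kappa k})$.
\end{lemma}
\begin{proof}
Put $\sigma_i=2(i-1)+\beta+\mathbf 1_{\{i>k-r\}}$ and $N_\ell=\sigma_1+\dots+\sigma_\ell$, so that $N_k=N$. Then
\[
W(S)=X(S)\prod_iy_{j_i}^{\sigma_i}w_{j_i},\qquad
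X(S)=\frac{e_r(y_{j_1},\dots,y_{j_k})}{y_{j_{k-r+1}}\cdots y_{j_k}}\prod_{i<i'}(1-p^{j_{i'}-j_i})^2.
\]
The quotient in $X(S)$ lies between $1$ and $1/(p;p)_\infty$, the generating function of partitions.

Given $S$, let $b=j_k$ and let $h$ be the largest hole. Then $S$ has $L=b-h$ points above $h$ and $\ell=k-L$ points below $h$, where $0\le\ell<k$. By \eqref{UV} and the summability noted after it,
\[
|H(S)-1|\le Cp^{a(-h)_+}.
\]

Form $S^+$ by raising each of the lowest $\ell$ points by one, and $S^-$ by lowering each of the highest $L$ points by one. For fixed $\ell$, both maps are injective. Only differences $j_{i'}-j_i$ with $i\le\ell<i'$ change, and they remain at least $i'-i$. Hence
\[
\frac{X(S)}{X(S^\pm)}\le\frac1{(p;p)_\infty}\prod_{d\ge1}(1-p^d)^{-2d}<\infty.
\]
The integers $j_i+1$ with $i\le\ell$ are distinct and at most $h$, so $\sum_{i\le\ell}V_{j_i+1}\le U_h+C$. It follows that
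\[
W(S)\le Cp^{N_\ell-U_h}W(S^+),\qquad W(S)\le Cp^{N_\ell-N+U_b-U_h}W(S^-).
\]
We use the first bound when $U_b\le N$ and the second otherwise. By injectivity,
\begin{equation}\label{peierls}
\E|H-1|\le C\sum_{\ell=0}^{k-1}\sup_{b\in\Z}p^{a(-h)_++F},\qquad F=N_\ell-U_h+(U_b-N)_+,
\end{equation}
where $h=b-k+\ell$. We treat the two signs of $h$ separately.

\emph{The case $h<0$.} If $b=\theta k+t$ with $t\ge0$, then \eqref{Ulow} gives
\[
U_b-N\ge m\theta kt+\tfrac m2t^2-C(k+t).
\]
This exceeds $at$ once $t$ exceeds a constant. Thus $(U_b-N)_+\ge a(b-\theta k)-C$ for every $b$. As $U_h\le C$ and $N_\ell\ge\ell(\ell-1)$, we obtain
\[
-ah+F\ge a(1-\theta)k+\ell(\ell-1)-a\ell-C.
\]
These terms contribute $O(p^{a(1-\theta)k})$ to \eqref{peierls}.

\emph{The case $h\ge0$.} Here $1\le L\le b$. Put $N^*=\max(N,U_b)$, so that
\[
F=(N^*-U_b)+(U_b-U_h)-(N-N_\ell).
\]
The first bracket is at least $L(N^*-U_b)/b$, and the last is at most $L(2k-L+\beta)$. With $K=\sqrt N$, Equations \eqref{Ulow} and \eqref{Udiff} now give $F\ge L(g(L)-C)$, where
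\[
g(L)=\max\Bigl(\frac{K^2}b,\frac{mb}2\Bigr)+\frac{mb}2-2K-\frac{m-2}2L.
\]
Set $\kappa_0=\sqrt{2m}-2>0$ and $\kappa_1=\theta+\theta^{-1}-2>0$. Since $K^2/b+mb/2\ge\sqrt{2m}\,K$, we have $g(L)\ge\kappa_0K-mL/2$. We also have
\[
g(L)\ge g(b)=\max\Bigl(\frac{K^2}b,\frac{mb}2\Bigr)+b-2K\ge\kappa_1K,
\]
because the middle expression decreases for $b\le\theta K$ and increases for $b\ge\theta K$.

For $L\le2\kappa_0/\kappa_1$ the first bound on $g$ gives $F\ge\kappa_0k-C$. For larger $L$ the second gives $F\ge L\kappa_1k/2$. These terms therefore contribute $O(p^{\kappa_0k})$. Since $\kappa_0=(1-\theta)\sqrt{2m}$, the proof is complete.
\end{proof}

For the $q$-Freud II weights we shall also need the size of $\Phi$.

\begin{lemma}\label{Phisize}
Let $w=u_m$. Then $U_j$ is increasing, and $2U_j=m(j-s+\frac12)^2+O(1)$ as $j\to\infty$. For large $T$, the sum $\Phi(T)$ is comparable to its largest term, whose index $b_*$ is determined by $2U_{b_*}\le T<2U_{b_*+1}$. Consequently $\Phi(T)\asymp q^{-\varphi(T)}$, where $\varphi$ is continuous and piecewise linear with slope $b_*-s=\sqrt{T/m}+O(1)$.
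\end{lemma}
\begin{proof}
We have $p^{-V_j}=1+y_j^m$. Thus $V_j>0$, and $V_j=m(j-s)+O(p^{mj})$ for $j\ge0$, which gives the claims about $U_j$. The ratio of the terms of $\Phi(T)$ with indices $b$ and $b-1$ is $q^{2U_b-T}$. It is at least $1$ exactly when $b\le b_*$. For large $T$ it exceeds $2$ when $b<b_*$, and is less than $\frac12$ when $b>b_*+1$. Finally, define $q^{-\varphi(T)}$ to be the largest term.
\end{proof}

\section{Transformation of the quartic moment matrix}\label{S4}
In this section and the next, $w=u_2$. We first compute the moments.

\begin{lemma}\label{moments}
For $\sigma>0$, the moment $\mu(\sigma)=\sum_jy_j^\sigma w_j$ equals
\begin{equation}\label{mu}
\mu(\sigma)=\frac{p^{1/4}(p^2;p^2)_\infty}{\Theta(s-\frac12)}\cdot\frac{p^{-(\sigma-1)^2/4}\,\Theta\bigl(s+\frac{\sigma-1}2\bigr)}{(p^\sigma;p^2)_\infty}.
\end{equation}
In particular, $\mu(\sigma+2)=(p^{-\sigma}-1)\mu(\sigma)$.
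\end{lemma}
\begin{proof}
A special case of Ramanujan's ${}_1\psi_1$ sum \cite[(5.2.1)]{GR} is
\[
\sum_{j\in\Z}\frac{z^j}{(-xp^{2j};p^2)_\infty}=\frac{(p^2,-xz,-p^2/(xz);p^2)_\infty}{(z,-x,-p^2/x;p^2)_\infty}\qquad(x>0,\ 0<z<1).
\]
For $x=p^{2s}$ and $z=p^\sigma$ the left side is $p^{-s\sigma}\mu(\sigma)$. Now apply Jacobi's triple product, in the form
\[
(p^2,-p^{2u},-p^{2-2u};p^2)_\infty=p^{-(u-1/2)^2}\Theta(u-\tfrac12),
\]
with $u=s+\sigma/2$ and with $u=s$.
\end{proof}

To remove the Gaussian growth in \eqref{mu}, put $\delta=(\beta-1)/2$, $\tau=\nu-\frac12$ and
\[
d_l=(-1)^lp^{-(l+\delta)^2/2},\qquad
\Gamma=\frac{p^{1/4+\tau^2}(p;p)_\infty^2(p^2;p^2)_\infty}{\Theta(s-\frac12)},\qquad
M_{ij}=\frac{\langle y^i,y^j\rangle}{\Gamma d_id_j}.
\]

\begin{lemma}\label{toeplitz}
Let $\sum_{l\in\Z}f_lz^l=D(z)D(1/z)$. Then $f_l=O(p^{l^2/4})$ and
\begin{equation}\label{M}
M_{ij}=\frac{f_{i-j}}{(p^{i+j+\beta};p^2)_\infty}\qquad(i,j\ge0).
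\end{equation}
There are vectors $v_l$ in a real Hilbert space, with $\|v_l\|=O(p^l)$, such that every real summable sequence $\xi$ satisfies
\begin{equation}\label{form}
\sum_{i,j\ge0}M_{ij}\xi_i\xi_j=\sum_{i\ge0}\Bigl(\sum_{l\ge i}D_{l-i}\xi_l\Bigr)^2+\Bigl\|\sum_{l\ge0}\xi_lv_l\Bigr\|^2.
\end{equation}
Moreover, $\sum_l\xi_lv_l\ne0$ for every nonzero real sequence with $\sum_lp^l|\xi_l|<\infty$.
\end{lemma}
\begin{proof}
For $\sigma=i+j+\beta$ we have
\begin{equation}\label{gauss}
p^{-(\sigma-1)^2/4}=d_id_j(-1)^{i-j}p^{(i-j)^2/4}.
\end{equation}
Since $s+\delta\equiv\pm\tau$ modulo $1$, the theta function in the numerator of \eqref{mu} equals $\Theta(\tau+\frac{i-j}2)$. Put $g_j=(-1)^jp^{(j+\tau)^2/2}$. Completing the square and using the triple product give, respectively,
\[
(-1)^lp^{l^2/4}\Theta(\tau+\tfrac l2)=\sum_{j\in\Z}g_jg_{j+l},\qquad
\sum_{j\in\Z}g_jz^j=p^{\tau^2/2}\Bigl(p,\lambda z,\frac p{\lambda z};p\Bigr)_\infty.
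\]
The first expression is therefore $p^{\tau^2}(p;p)_\infty^2f_l$. This proves the bound on $f_l$ and Equation \eqref{M}.

Euler's expansion $1/(z;p^2)_\infty=\sum_{t\ge0}z^t/(p^2;p^2)_t$ now gives
\[
M_{ij}-\sum_{t=0}^{\min(i,j)}D_{i-t}D_{j-t}
=\sum_{t\ge1}D_{i+t}D_{j+t}+\sum_{t\ge1}\frac{p^{t\beta}}{(p^2;p^2)_t}\,p^{ti}f_{i-j}p^{tj}.
\]
The symbol of $(f_{i-j})$ on the unit circle is $|D|^2$, so every term on the right is a positive semidefinite matrix. The right side is thus a Gram matrix $(v_i,v_j)$. Its diagonal is $O(p^{2i})$, because $D$ is entire. This proves \eqref{form}. Keeping only $t=1$ in the last sum, we see that $\|\sum\xi_lv_l\|^2$ is at least a positive multiple of $\int_{|z|=1}|D(z)\sum\xi_lp^lz^l|^2|dz|$. This proves the final claim.
\end{proof}

\section{Near-field and far-field coefficients}\label{S5}
Write
\begin{equation}\label{xi}
Q_k(y)=\sum_{l=0}^k\frac{d_k}{d_l}\,\xi_l\,y^l,\qquad \langle Q_k,Q_k\rangle=\Gamma d_k^2\,h_k.
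\end{equation}
Then $\xi$ minimises \eqref{form} among sequences supported in $[0,k]$ with $\xi_k=1$, and the minimum is $h_k$. Define
\[
\phi_i=\sum_{l=0}^iR_{i-l}v_l,\qquad G_k=I+\sum_{i<k}\phi_i\otimes\phi_i,\qquad \psi_k=G_k^{-1}\phi_k,
\]
where $\phi\otimes\phi$ is the operator $v\mapsto(\phi,v)\phi$.

\begin{lemma}
We have
\begin{equation}\label{solve}
\xi_l=R_{k-l}-\sum_{i=l}^{k-1}R_{i-l}(\phi_i,\psi_k),\qquad h_k=1+(\phi_k,\psi_k).
\end{equation}
\end{lemma}
\begin{proof}
Put $z_i=\sum_{l\ge i}D_{l-i}\xi_l$, so that $z_k=1$ and $\xi_l=\sum_{i=l}^kR_{i-l}z_i$. The form \eqref{form} becomes $\sum z_i^2+\|v\|^2$ with $v=\sum z_i\phi_i$. At the minimum, $z_i=-(\phi_i,v)$ for $i<k$. Hence $G_kv=\phi_k$, and the minimum is $1+(v,G_kv)$.
\end{proof}

The poles of $1/D$ nearest to the origin give
\begin{equation}\label{R}
R_r=\begin{cases}
R_*+O(q^r),&\nu=0,\\
R_*\lambda^r(1+O(\omega^r)),&0<\nu<\frac12,\\
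R_*\lambda^r(r+O(1)),&\nu=\frac12.
\end{cases}
\end{equation}
Here $\omega=p/\lambda^2$. The constant $R_*$ is $1/(p,\omega;p)_\infty$ in the middle case and $(p;p)_\infty^{-2}$ in the other two. By Lemma \ref{toeplitz}, the vector $\phi=\sum_l\lambda^{-l}v_l$ exists and is not zero.

\begin{lemma}\label{generic}
Let $\nu>0$. There are a constant $\rho>0$ and a sequence $\eta_l\sim\rho R_l/D(\lambda)$, both independent of $k$, such that with $B_l=\lambda^{-l}-\eta_l$,
\[
\xi_l=R_{k-l}\bigl(\lambda^lB_l+O(\varepsilon_n)\bigr)\quad(0\le l\le k),\qquad h_k=1+R_k^2\bigl(\rho+O(\varepsilon_n)\bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{R} and positivity, $R_{i+j}\le CR_iR_j$. Also, both $\lambda^lR_{k-l}/R_k$ and its reciprocal are
\begin{equation}\label{ratio}
1+O(\omega^{k-l})\quad\text{if }\nu<\tfrac12,\qquad 1+O\bigl((l+1)^2/k\bigr)\quad\text{if }\nu=\tfrac12.
\end{equation}
In the first case $\varepsilon_n\asymp\max(\lambda^2,\omega)^k$. Since $\|\lambda^{-l}v_l\|=O((\lambda\omega)^l)$, we find in both cases that $\phi_k=R_k(\phi+O(\varepsilon_n))$.

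It follows that $G_k$ converges to an operator $G\ge I$, with $\|G-G_k\|=O(R_k^2)=O(\varepsilon_n)$. Hence $\psi_k=R_k(\psi+O(\varepsilon_n))$, where $\psi=G^{-1}\phi$. This gives the formula for $h_k$, with $\rho=(\phi,\psi)>0$.

Put $\eta_l=\sum_{i\ge l}R_{i-l}(\phi_i,\psi)$. By dominated convergence, $\eta_l/R_l\to\rho\sum_rR_r\lambda^r=\rho/D(\lambda)$. We have $\sum_{i\ge l}R_{i-l}R_i=O(R_l)$ and $\sum_{i\ge k}R_{i-l}R_i=O(R_{k-l}R_k)$. Equation \eqref{solve} therefore gives
\[
\frac{\xi_l}{R_{k-l}}=1-\frac{R_k}{R_{k-l}}\bigl(\eta_l+O(R_l\varepsilon_n)\bigr)+O(R_k^2).
\]
Here $R_kR_l/R_{k-l}=O(R_l^2)=O(1)$. By \eqref{ratio}, replacing $\eta_lR_k/R_{k-l}$ by $\lambda^l\eta_l$ costs $O(\lambda^{2l}\omega^{k-l})$ if $\nu<\frac12$, and $O(1/k)$ if $\nu=\frac12$. Both are $O(\varepsilon_n)$.
\end{proof}

When $\nu=0$ the symbol $|D|^2$ vanishes at $z=1$, and $G_k$ no longer converges.

\begin{lemma}\label{resonant}
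Let $\nu=0$. There are constants $k_1,k_2$ and a sequence $B_l=l+k_2+O(q^l)$, independent of $k$, such that for $0\le l\le k$,
\[
(k+k_1)\xi_l=R_{k-l}\Bigl(B_l+O\Bigl(\frac1{k-l+1}\Bigr)\Bigr),\qquad h_k=1+\frac1{k+k_1}+O(q^k).
\]
\end{lemma}
\begin{proof}
By \eqref{R}, $\phi_i=\phi_*+O(q^i)$ with $\phi_*=R_*\phi\ne0$. Fix $k_0$ so large that
\[
G=G_{k_0}+\sum_{i\ge k_0}(\phi_i\otimes\phi_i-\phi_*\otimes\phi_*)\ge\tfrac12I.
\]
Then $G_k=G+(k-k_0)\phi_*\otimes\phi_*+O(q^k)$. Put $\rho=(\phi_*,G^{-1}\phi_*)>0$, $\psi=G^{-1}\phi_*/\rho$ and $k_1=1/\rho-k_0$. Inverting the rank one perturbation gives
\[
\psi_k=\frac{\psi}{k+k_1}+O(q^k),\qquad(\phi_*,\psi)=1.
\]
This proves the formula for $h_k$.

Next put $\zeta=\sum_{r\ge0}(R_r-R_*)$ and $\eta_l=\sum_{i\ge l}R_{i-l}(\phi_i-\phi_*,\psi)=O(q^l)$. Then
\[
\sum_{i=l}^{k-1}R_{i-l}(\phi_i,\psi)=(k-l)R_{k-l}+\zeta+\eta_l+O\bigl((k-l+1)q^{k-l}\bigr).
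\]
Insert this in \eqref{solve}. The error in $\psi_k$ contributes $O(k^2q^k)$ to $(k+k_1)\xi_l$. The claim follows with $B_l=l+k_1-(\zeta+\eta_l)/R_*$.
\end{proof}

It remains to identify the near-field sequence $B_l$.

\begin{lemma}\label{ident}
In both of the preceding lemmas, $B_l=B_0A_l$ with $B_0>0$.
\end{lemma}
\begin{proof}
Divide $\xi$ by $R_k$ if $\nu>0$, and by $R_*/(k+k_1)$ if $\nu=0$. As $k\to\infty$ the result tends termwise to $B$, and it is bounded by $C(l+1)\lambda^{-l}$. Orthogonality gives $(M\xi)_i=0$ for $i<k$. The decay of $f_l$ allows us to pass to the limit, so $MB=0$.

Define a linear operator on polynomials by
\[
\mathcal Ly^l=(p^{-l}-1)(1-p^{l+\beta-1})y^{l-1}+p^{l+\beta-1}y^{l+1}.
\]
For $i+j\ge1$, the moment recurrence in Lemma \ref{moments} gives
\[
\langle\mathcal Ly^i,y^j\rangle=(p^{-i}+p^{-j}-1-p^{\beta-1})\,\mu(i+j+\beta-1),
\]
so $\mathcal L$ is symmetric. In the basis $y^l/d_l$, the operator $-p^{1/2-\delta}\mathcal L$ acts on coefficients by
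\[
(Jz)_l=z_{l-1}+(1-p^{l+1})(1-p^{l+\beta})z_{l+1},\qquad z_{-1}=0.
\]
Thus $MJ=J^TM$, and the sequence $Y=JB-(\lambda+\lambda^{-1})B$ satisfies $MY=0$.

Up to an exponentially decaying term, $B_l$ equals $\lambda^{-l}$ if $\nu>0$, and $l+k_2$ if $\nu=0$. Each of these solves $z_{l-1}+z_{l+1}=(\lambda+\lambda^{-1})z_l$. Since $p/\lambda<1$, it follows that $Y$ is summable. Equation \eqref{form} now gives $\sum Y_lv_l=0$, and so $Y=0$. Hence $B$ satisfies the recurrence in \eqref{Arec}, and $B=B_0A$. Finally, $B_0>0$ because $B_l>0$ for large $l$.
\end{proof}

\section{Proofs of main theorems}\label{S6}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{exact} and \ref{holes} give, uniformly in $r$,
\[
Z_{k,r}=Z^0_{k,r}\,\Phi\bigl(\tbinom n2+2r\bigr)\bigl(1+O(q^{\kappa n})\bigr).
\]
Replacing $k$ by $k+1$ replaces $n$ by $n+2$. Equations \eqref{P1} and \eqref{g1} now follow from \eqref{half}--\eqref{model}.

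For the sharpness, take $w=u_m$ and $r=0$, so that $H\le1$. By Lemmas \ref{exact}--\ref{Phisize}, there is an index $b=\theta k+O(1)$ such that the event $j_k=b$ has probability bounded below. On this event, move the top point from $b$ to $b+1$. This map is injective, and it multiplies $W(S)$ by at least
\[
\frac{p^{-2(k-1)}}{1+y_{b+1}^m}\asymp p^{(\sqrt{2m}-2)k}=p^{\kappa k}.
\]
The new set has a hole at $b$, so it has $H\le w_b\le\frac12$. Hence $1-\E[H]\asymp p^{\kappa k}$.

Thus $t_k=(1-p^N)/\E[H]$ satisfies $t_k-1\asymp p^{\kappa k}$ for large $k$. The error factor in \eqref{g1} is exactly $t_{k+1}/t_k$. If it were $1+o(p^{\kappa k})$, telescoping would give $t_k=1+o(p^{\kappa k})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{ident}, every $B_l$ is positive. If $\nu>0$, then $\lambda^lB_l\asymp1$ and $\lambda^kB_k=1+O(\varepsilon_n)$. If $\nu=0$, then $B_l\asymp l+1$ and $B_k=(k+k_1)(1+O(1/k))$; note also that $(l+1)(k-l+1)>k$. In both cases, Lemmas \ref{generic}--\ref{ident} give
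\[
\xi_l=R_{k-l}\frac{\lambda^lA_l}{\lambda^kA_k}\bigl(1+O(\varepsilon_n)\bigr)\qquad(0\le l\le k).
\]
Since $d_k/d_{k-r}=(-1)^rq^{r(r-n+1/2)}$, this is \eqref{P2}.

We have $d_k^2=q^{-\binom n2-1/8}$. By \eqref{half} and \eqref{xi}, Equation \eqref{g2} therefore amounts to $h_k=1+E_n+O(\varepsilon_nE_n)$. For $\nu=0$ this follows from Lemma \ref{resonant}. For $\nu>0$, Lemma \ref{generic} and \eqref{R} give an expansion of this form, and only its constant remains to be found. We read it off from $h_k-1\sim D(\lambda)R_k\eta_k$, where $D(\lambda)=(\lambda^2,p;p)_\infty$.

By \eqref{Arec}, the series $\mathcal A(z)=\sum_l(p^\beta;p)_lA_lz^l$ satisfies
\[
(1-\lambda z)(1-z/\lambda)\mathcal A(z)=(1+p^\beta z^2)\mathcal A(pz),\qquad\text{so}\qquad
\mathcal A(z)=\frac{(-p^\beta z^2;p^2)_\infty}{(\lambda z,z/\lambda;p)_\infty}.
\]
The two poles nearest to the origin are $\lambda$ and $1/\lambda$. The second is double exactly when $\nu=\frac12$. Also $(p^\beta;p)_l=(p^\beta;p)_\infty(1+O(p^l))$ and $(p/\lambda)^l=o(R_l)$. Comparing the contributions of these poles with $B_0A_l=\lambda^{-l}-\eta_l$ gives
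\[
\eta_l\sim-\frac{(-p^\beta\lambda^{-2};p^2)_\infty(\lambda^2;p)_\infty}{(-p^\beta\lambda^2;p^2)_\infty(\lambda^{-2};p)_\infty}\,\lambda^l\quad(\nu<\tfrac12),\qquad
\eta_l\sim\frac{p+p^\beta}{1-p}\,l\lambda^l\quad(\nu=\tfrac12).
\]
Setting $l=k$ and multiplying by $D(\lambda)R_k$ yields the stated values of $E_n$.
\end{proof}

\section{Recurrence coefficients and the $q$-Painlev\'e equation}\label{S7}
We first apply Theorem \ref{T1} to the weights $u_m$.

\begin{proof}[Proof of Theorem \ref{T3}]
Since $\gamma_n^0\asymp q^{\binom n2}$, Equation \eqref{g1} and Lemma \ref{Phisize} give
\[
\log_{1/q}\alpha_n=-n+\varphi\bigl(\tbinom{n+2}2\bigr)-\varphi\bigl(\tbinom{n+1}2\bigr)-\varphi\bigl(\tbinom n2\bigr)+\varphi\bigl(\tbinom{n-1}2\bigr)+O(1).
\]
Substitute $T=u^2/2-1/8$, so that $T=\binom n2$ at $u=n-\frac12$, and put $\sigma(u)=\varphi'(T)$. By Lemma \ref{Phisize}, $\sigma(u)=u/\sqrt{2m}+O(1)$. Moreover, $\sigma$ is a step function with unit jumps at points $t_j=\sqrt{2m}\,(j-s+\frac12)+O(1/j)$. Hence
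\begin{align*}
\log_{1/q}\alpha_n&=-n+\int_{1/2}^{3/2}\bigl[(n+t)\sigma(n+t)-(n-t)\sigma(n-t)\bigr]dt+O(1)\\
&=-n+n\sqrt{2/m}+n\int_{1/2}^{3/2}\#\{j:|t_j-n|<t\}\,dt+O(1).
\end{align*}
The last integral equals $\sum_j\Lambda(n-t_j)$. As $\Lambda$ is Lipschitz and compactly supported, the errors in $t_j$ change it by $O(1/n)$. This proves $\alpha_n\asymp q^{-n\chi(n)}$.

As a function of a real variable $n$, the sum in $\chi(n)$ is continuous and has period $\sqrt{2m}>2$. Its maximum is $1$ and its minimum is $(3-\sqrt{2m})_+$. Let $m\ge3$ be an integer. If $\sqrt{2m}$ is irrational, the positive integers are dense modulo the period. Otherwise $\sqrt{2m}$ is an integer, at least $4$, and each extreme value is taken on a closed interval of length at least $1$. In either case the upper and lower limits are as stated.

Finally, $|\pi_{n,r}|\asymp p^{\binom r2}$. By Lemma \ref{values}(ii), Equation \eqref{P1} and Lemma \ref{Phisize}, the square of the $r$th largest zero is comparable to
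\[
p^r\,\frac{\Phi\bigl(\binom n2+2r\bigr)}{\Phi\bigl(\binom n2+2r-2\bigr)}\asymp p^{r-n/\sqrt{2m}}.\qedhere
\]
\end{proof}

For the last theorem we attach a moment functional to each positive solution, and then test its positivity on the limiting Toeplitz matrices.

\begin{proof}[Proof of Theorem \ref{T4}]
For $\varrho\in\mathbb R$, let $\varrho_l=1$ for even $l$ and $\varrho_l=\varrho$ for odd $l$. Let $\mathcal F_\varrho$ be the linear functional on polynomials with
\[
\mathcal F_\varrho(x^{2l+1})=0,\qquad \mathcal F_\varrho(x^{2l})=\frac{\varrho_l\,p^{-(l-1/2)^2/4}}{(p^{l+1/2};p^2)_\infty}.
\]
By \eqref{mu}, the functional in \eqref{orth} for $w=u_2$ is a positive multiple of $\mathcal F_{\varrho(s)}$, where $\varrho(s)=\Theta(s+\frac14)/\Theta(s-\frac14)$. Its recurrence coefficients are positive, have $\alpha_1=\alpha_*\varrho(s)$, and solve \eqref{qP} by \cite[Theorem 8.2]{JL}.

If $|s|\le\frac14$, then $\nu_n=\frac14+(-1)^ns$, and \eqref{g2} gives \eqref{conn}. Different values of $s$ in this interval thus give different solutions, so $\varrho(s)$ is injective there. By continuity, it maps $[-\frac14,\frac14]$ onto the closed interval with endpoints $\Theta(\frac12)/\Theta(0)$ and $\Theta(0)/\Theta(\frac12)$. It remains to show that every positive solution satisfies \eqref{interval} and is determined by $\alpha_1$.

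In terms of $X_n=q^{n-1}\alpha_n$, Equation \eqref{qP} reads
\[
(X_nX_{n+1}-1)(X_nX_{n-1}-1)=q^n(1+X_n^2).
\]
The right side is positive. So along a positive solution the coefficient of $X_{n+1}$ is nonzero, and the equation determines $\alpha_{n+1}$ from $\alpha_n$ and $\alpha_{n-1}$.

Let $\Delta_n(\varrho)$ be the $n\times n$ Hankel determinant of $\mathcal F_\varrho$, with $\Delta_0=1$. The rational functions $\hat\alpha_n=\Delta_{n+1}\Delta_{n-1}/\Delta_n^2$ of $\varrho$ satisfy \eqref{qP} on an interval, and hence identically. Let $(\alpha_n)$ be a positive solution, and take $\varrho=\alpha_1/\alpha_*$. We claim that $\Delta_1,\dots,\Delta_{n+1}>0$ and $\hat\alpha_i=\alpha_i$ for $i\le n$. This is clear for $n=1$. If it holds for $n$, then $\hat\alpha_{n+1}$ is finite at $\varrho$ and solves the same equation as $\alpha_{n+1}$. The two are therefore equal, and $\Delta_{n+2}>0$. Thus $\mathcal F_\varrho$ is positive definite.

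For $e\in\{0,1\}$, divide the entries of the positive definite matrix $\mathcal F_\varrho(x^{2(i+j+e)})$ by $d_id_j$, with $\beta=e+\frac12$. Then shift both indices to infinity. By \eqref{gauss}, the Toeplitz matrix
\[
\bigl((-1)^{i-j}p^{(i-j)^2/4}\varrho_{i-j+e}\bigr)_{i,j}
\]
is positive semidefinite. Its symbol is continuous, and so is nonnegative at $z=1$. For $e=0$ and $e=1$ this says that
\[
\Theta(0)-\varrho\,\Theta(\tfrac12)\ge0,\qquad \varrho\,\Theta(0)-\Theta(\tfrac12)\ge0,
\]
which is \eqref{interval}.
\end{proof}

\section{Conclusion}
Together with the classical case $m=1$, Theorems \ref{T1} and \ref{T2} describe the discrete $q$-Freud II polynomials of every integer order on every lattice $\pm cq^{\Z}$. For $m=2$, shifting the lattice moves the zeros of a Toeplitz symbol, and the two extreme positive solutions of \eqref{qP} occur when a zero reaches the unit circle. For $m>2$, the lattice is too sparse to hold the zeros of $P_n$ away from the origin, and the recurrence coefficients oscillate on an exponential scale.

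We have not treated non-integer orders $m<2$, weights that are not even, or unions of several lattices. The estimates in Theorem \ref{T2} are for fixed $c$, and it would be interesting to make them uniform as $\nu$ approaches $0$ or $\frac12$.

\appendix
\section{From coefficients to values and zeros}\label{App}
Let $\zeta_1>\dots>\zeta_k>0$ be the zeros of $Q_k$. The open interval between two consecutive zeros contains a point of the support \cite[Theorem 3.41.2]{Sz}. Hence $\zeta_{i+2}\le p\zeta_i$.

\begin{lemma}\label{values}
{\rm(i)} Suppose that each coefficient of a polynomial $\widetilde P$ differs from that of $P_n$ by a relative error of at most $\varepsilon$. If $z$ is at distance at least $\eta|z|$ from the zeros of $P_n$, then $|\widetilde P(z)-P_n(z)|\le C_\eta\,\varepsilon|P_n(z)|$, where $C_\eta$ depends only on $\eta$ and $q$.

{\rm(ii)} For $1\le r\le k$, we have $\zeta_r\asymp Z_{k,r}/Z_{k,r-1}$.
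\end{lemma}
\begin{proof}
(i) We may assume $z\ne0$. The coefficients of $Q_k$ alternate in sign, so
\[
|\widetilde P(z)-P_n(z)|\le\varepsilon|P_n(z)|\prod_{i=1}^k\frac{|z|^2+\zeta_i}{|z^2-\zeta_i|}.
\]
Each factor is at most $(1+2/\eta)^2$. It is also at most $(1+t_i)/(1-t_i)$, where $t_i=\min(\zeta_i/|z|^2,|z|^2/\zeta_i)$. The separation of the zeros bounds $\sum_it_i$ independently of $z$ and $n$. The product is therefore bounded.

(ii) By \eqref{heine}, $Z_{k,r}/Z_{k,0}=e_r(\zeta)$. Since $e_r(\zeta)\le\zeta_r^r\prod_i(1+\zeta_i/\zeta_r)$, we have
\[
1\le\frac{e_r(\zeta)}{\zeta_1\cdots\zeta_r}\le\prod_{i\le r}\Bigl(1+\frac{\zeta_r}{\zeta_i}\Bigr)\prod_{i>r}\Bigl(1+\frac{\zeta_i}{\zeta_r}\Bigr)\le C.
\]
Dividing the estimates for $r$ and $r-1$ proves the claim.
\end{proof}

\end{document}
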